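\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\ep}{\epsilon}
\newcommand{\oG}{\overline G}
\newcommand{\uG}{\underline G}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\begin{center}
{\Large\bf On weighted approximations of self-normalized partial sum processes beyond domains of attraction, and the tail of Student's statistic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf ABSTRACT}
\begin{center}
\begin{minipage}{130mm}
Let $S_n$ and $V_n^2$ be the sum and the sum of squares of $n$ i.i.d.\ random variables. Take any two distributions for which $S_n/V_n$ is stochastically bounded. We prove that the two laws of $S_n/V_n$ are asymptotically equal if and only if the two processes $\{S_{[nt]}/V_n,\ 0\le t\le1\}$ can be coupled so that their distance tends to zero in every Chibisov--O'Reilly weighted sup-norm. Two explicit functions of the distribution decide when this happens, and no limit law needs to exist. We also prove that, if $P(S_n/V_n>x)$ converges to a positive tail function for large $x$ only, or even does so up to a relative error that vanishes as $x\to\infty$, then the summands are attracted to a strictly stable law. In particular, the one-sided $t$-test is asymptotically accurate at small levels only for centered laws in the domain of attraction of the normal law. Finally, the laws of $S_n/V_n$, $n\ge1$, determine every distribution up to scale.
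\end{minipage}
\end{center}

\medskip\noindent{\bf Running Head:} Self-normalized sums beyond domains of attraction

\section{Introduction and main results}

Throughout, $X,X_1,X_2,\dots$ are i.i.d.\ and non-degenerate, and no moments are assumed. Put
$$S_n=\sum_{j=1}^nX_j,\qquad V_n^2=\sum_{j=1}^nX_j^2,\qquad R_n=S_n/V_n\quad(0/0=0).$$
Student's statistic is the increasing function $T_n=R_n\{(n-1)/(n-R_n^2)\}^{1/2}$ of $R_n$. Let $Q_0$ consist of the functions $q$ on $(0,1]$ that are bounded away from zero on each $[\delta,1]$, are nondecreasing near zero, and pass the Chibisov--O'Reilly test
$$\int_{0+}^1t^{-1}\exp(-cq^2(t)/t)\,dt<\infty\quad\text{for all }c>0 .$$
Write DAN for the domain of attraction of the normal law. Our starting point is the following known result.

\medskip\noindent{\bf Theorem A.} {\it These statements are equivalent:
\begin{itemize}
\item[\rm(i)] $X\in$ {\rm DAN} and $EX=0$;
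\item[\rm(ii)] $R_n\to_dN(0,1)$;
\item[\rm(iii)] on a suitable probability space there is a Wiener process $W$ such that
$\sup_{0<t\le1}|S_{[nt]}/V_n-W(nt)/\sqrt n|/q(t)=o_P(1)$ for every $q\in Q_0$.
\end{itemize}}

The equivalence of (i) and (ii) was conjectured by Logan, Mallows, Rice and Shepp (1973) and proved by Gin\'e, G\"otze and Mason [GGM] (1997). Part (iii) is due to Cs\"org\H o, Szyszkowicz and Wang [CsSzW] (2003, 2008). Chistyakov and G\"otze (2004) showed that every limit of $R_n$ not concentrated on $\{-1,1\}$ comes from a stable domain of attraction. Cs\"org\H o and Hu (2012) obtained the corresponding limit processes.

Thus the law of the single variable $R_n$ governs the whole self-normalized process, provided that this law converges. Two questions arise. Does the same principle hold for the many distributions for which nothing converges? And is the whole law of $R_n$ needed, when a one-sided test uses only its far upper tail? We answer both.

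For $s>0$ and $k\ge1$, let
$$\psi(s)=E(1-e^{-s^2X^2}),\quad m_k(s)=E(sX)^ke^{-s^2X^2},\quad h_k(s)=E\int_0^{sX}v^{k-1}e^{-v^2}dv .$$
The function $\psi$ increases from $0$ to $p=P(X\ne0)$. Let $s(u)$, $0\le u<p$, be its inverse, and define
$$A(u)=h_1(s(u))/u,\qquad B(u)=m_2(s(u))/u .$$
Neither $A$ nor $B$ changes when $X$ is multiplied by a positive constant. A tilde marks objects that belong to a second distribution. Two sequences of random elements {\it merge} if the Prokhorov distance between their laws tends to zero.

\begin{thm}\label{t1}
Assume that $R_n$ and $\tilde R_n$ are stochastically bounded. The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] $R_n$ and $\tilde R_n$ merge (equivalently, $T_n$ and $\tilde T_n$ merge).
\item[\rm(b)] $ER_n^k-E\tilde R_n^k\to0$ for $k=1,2,4$.
\item[\rm(c)] $A(u)-\tilde A(u)\to0$ and $B(u)-\tilde B(u)\to0$ as $u\downarrow0$.
\item[\rm(d)] For each $n$, the two samples of size $n$ can be constructed on a common probability space so that, for every $q\in Q_0$,
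$$\sup_{0<t\le1}\big|S_{[nt]}/V_n-\tilde S_{[nt]}/\tilde V_n\big|\big/q(t)=o_P(1),\qquad n\to\infty .$$
\end{itemize}
\end{thm}

{\bf Remark 1.} For normal $\tilde X$ with mean zero, $\tilde A=0$ and $\tilde B(u)\to1$. Then (d) is the approximation in Theorem A, except that our construction depends on $n$. Stochastic boundedness holds for every symmetric law, and Griffin (2002) characterized it in general. So Theorem \ref{t1} covers $P(X=\pm2^k)=2^{-k-1}$, $k\ge1$, which lies in no domain of attraction. It also covers $P(X=\pm\exp(e^k))=2^{-k-1}$, $k\ge1$, for which no deterministic norming of $S_n$ works.

\medskip
Where deterministic norming does work, Studentization loses nothing but the scale.

\begin{cor}\label{c1}
In Theorem \ref{t1}, let $X$ also satisfy Feller's condition
$$\limsup_{x\to\infty}x^2P(|X|>x)\big/EX^2I_{(|X|\le x)}<\infty .$$
Then {\rm(a)--(d)} hold if and only if $s(1/n)S_n$ and $\tilde s(1/n)\tilde S_n$ merge.
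\end{cor}

We turn to the second question. Put
$$\oG(x)=\limsup_{n\to\infty}P(R_n>x),\qquad \uG(x)=\liminf_{n\to\infty}P(R_n>x).$$
In asymptotic relations for these functions, $x$ may avoid a set of Lebesgue measure zero. Replacing $R_n$ by $T_n$ changes $\oG$ and $\uG$ at only countably many $x>0$.

\begin{thm}\label{t2}
Assume that $\oG(x)>0$ for all $x$, and that
\begin{equation}\label{H}
\oG(x)\to0,\qquad \uG(x)/\oG(x)\to1,\qquad x\to\infty .
\end{equation}
Then $s(1/n)S_n$ converges in distribution to a non-degenerate strictly stable law, and $R_n$ converges in distribution. If two distributions satisfy these assumptions and their functions $\oG$ are asymptotically equivalent at infinity, then the two limits of $R_n$ coincide.
\end{thm}

\begin{cor}\label{c2}
The following statements are equivalent:
\begin{itemize}
\item[\rm(a)] $X\in$ {\rm DAN} and $EX=0$;
\item[\rm(b)] $P(T_n>x)\to1-\Phi(x)$ for all sufficiently large $x$;
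\item[\rm(c)] $\displaystyle\lim_{x\to\infty}\limsup_{n\to\infty}\Big|\frac{P(T_n>x)}{1-\Phi(x)}-1\Big|=0$.
\end{itemize}
\end{cor}

{\bf Remark 2.} Theorem \ref{t2} assumes nothing about the lower tail, not even stochastic boundedness. It does not require $P(R_n>x)$ to converge at any point. The two side conditions exclude cases such as $X\le0$ and $EX>0$, where the upper tail carries no information. In the proof, the exponential order of $\oG$ fixes one parameter of the stable law, and the constant in front fixes its index.

\medskip
Section 2 proves these results with the help of two propositions, which are proved in Section 3. Section 4 gives a non-asymptotic counterpart of Theorem \ref{t1}. Constants $C$ may change from line to line and may depend on the distribution and on fixed parameters.

We close with the related literature and the ideas that we borrow. The equivalence of (i) and (ii) in Theorem A has recently been extended to independent triangular arrays by Li, Liu, Shao, Shi and Xu (2026), and to Hotelling's statistic by Wang and Zhou (2026). Both papers assume the classical limit law on the whole line. For deterministically normed sums, merging was studied by S.~Cs\"org\H o and Megyesi (2002). Convergence on a half-line was studied by Rossberg and Siegel (1975); see Rossberg (1994) for a survey. Theorem \ref{t2} is a self-normalized result of this kind.

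The use of low moments of $R_n$ goes back to GGM (1997). Laplace integrals for negative powers of $V_n$, and converse theorems based on them, appear for related ratios in Fuchs, Joffe and Teugels (2001) and Mason and Zinn (2005). Cs\"org\H o and Hu (2012) applied Kallenberg's theory of exchangeable sums to self-normalized processes. The kernel $H_\tau$ below is an instance of the method of mixtures, described by de la Pe\~na, Lai and Shao (2009). Step 2 in the proof of Theorem \ref{t2} linearizes the event $\{R_n>x\}$ as in Shao (1997).

\section{Proofs of the main results}

We begin with three known facts. The first is from GGM (1997).

\begin{lem}\label{l1}
If $R_n$ is stochastically bounded, then $\sup_nE\exp(\lambda R_n^2)<\infty$ for some $\lambda>0$.
\end{lem}

The second follows from Sakhanenko's coupling with $p=3$ [Lemma 1 in CsSzW (2008)] and the reflection principle.

\begin{lem}\label{l2}
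If $Z_1,\dots,Z_N$ are independent and centered, with total variance at most $b$, then for $x>0$
$$P\Big(\max_{k\le N}\Big|\sum_{i\le k}Z_i\Big|>2x\Big)\le Cx^{-3}\sum_iE|Z_i|^3+2e^{-x^2/(2b)} .$$
\end{lem}

For a vector $x$ with $\sum x_i^2\le1$, put $\chi(x)=(\sum x_i,\ \sum x_i^2\delta_{x_i})$. The second component is a measure on $[-1,1]$, and we give such measures the weak topology. Let $\chi_n=\chi(X_1/V_n,\dots,X_n/V_n)$. The third fact is contained in Theorem 2.2 of Kallenberg (1973).

\begin{lem}\label{l3}
Let $x_n$ be such vectors, with $N_n\to\infty$ entries, and let $\chi(x_n)\to(a,\kappa)$. If $\pi$ is a uniform random permutation, then $\sum_{i\le N_nt}x_{n,\pi(i)}$ converges in distribution in $(D[0,1],J_1)$. The limit law depends only on $(a,\kappa)$.
\end{lem}

Direct calculation gives
\begin{equation}\label{id}
s\psi'=2m_2,\qquad sh_k'=m_k,\qquad m_k=kh_k-2h_{k+2},\qquad h_2=\psi/2 .
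\end{equation}
We also have $m_2\le\psi$ and $E\min(1,s^2X^2)\le2\psi(s)$. Since $\psi$ is concave in $s^2$,
\begin{equation}\label{cc}
\psi(Ls)\le\psi(s)+(L^2-1)m_2(s)\le L^2\psi(s),\qquad L\ge1 .
\end{equation}
The next condition is a smoothed form of the criterion of Griffin (2002):
\begin{equation}\label{T}
|m_1(s)|\le C\psi(s)\quad\text{for all }s>0 .
\end{equation}

\begin{lem}\label{l4}
Condition \eqref{T} holds if $R_n$ is stochastically bounded. It also holds under the assumptions of Theorem \ref{t2}. It implies, for $k\ge1$ and $s>0$,
\begin{equation}\label{est}
|m_k(s)|+\int_0^s|m_k(r)|\frac{dr}r\le Ck^{k/2}\psi(s),\qquad m_k^2(s)\le C_k\,m_2(s)\psi(s).
\end{equation}
\end{lem}

{\it Proof.} If \eqref{T} fails, then $m_1(s_j)/\psi(s_j)\to\pm\infty$, with a fixed sign, for some $s_j\to0$. Fix $\ep\le1/4$, and put $n=[\ep/\psi(s_j)]$ and $\zeta_i=s_jX_iI_{(|s_jX_i|\le1)}$. With probability at least $1-2\ep$, none of the first $n$ terms is truncated. Moreover, $nE\zeta_1^2\le2\ep$ and $nE\zeta_1=nm_1(s_j)+O(1)\to\pm\infty$. Hence, along these $n$,
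$$\liminf P(\pm R_n>x)\ge1-2\ep\quad\text{for every }x.$$
This contradicts stochastic boundedness. With the plus sign it contradicts $\oG(x)\to0$. With the minus sign it gives $\uG\equiv0$, because $\ep$ is arbitrary.

Let $k\ge2$. Both $|z|^ke^{-z^2}$ and $\int_0^{|z|}v^{k-1}e^{-v^2}dv$ are at most $k^{k/2}\min(1,z^2)$. Also $m_k^2\le m_2m_{2k-2}$. This gives \eqref{est} for $k\ge2$.

For $k=1$ and $L\ge1$ we use
\begin{equation}\label{m1}
m_1(s)=L^{-1}m_1(Ls)+E\big[sXe^{-s^2X^2}\big(1-e^{-(L^2-1)s^2X^2}\big)\big].
\end{equation}
By the Cauchy--Schwarz inequality, the last term is at most $\{m_2(s)\psi(Ls)\}^{1/2}$ in absolute value. Choose $L^2=\psi(s)/m_2(s)$. Then $\psi(Ls)\le2\psi(s)$ by \eqref{cc}, and \eqref{T} yields $m_1^2\le Cm_2\psi$.

Finally, $I(s)=\int_0^s|m_1(r)|\,dr/r$ is at most $\sqrt\pi/2$. With $L=2$, the last term of \eqref{m1} is bounded by $3E|sX|^3e^{-s^2X^2}$. Thus $I(s)\le I(2s)/2+C\psi(s)$. By \eqref{T} and \eqref{cc}, $I(2s)\le I(s)+C\psi(s)$. Hence $I(s)\le C\psi(s)$. \hfill$\Box$

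\begin{lem}\label{l5}
If \eqref{T} holds, $q\in Q_0$ and $\ep>0$, then
$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}P\Big(\sup_{0<t\le\delta}|S_{[nt]}|/q(t)>\ep V_n\Big)=0 .$$
\end{lem}

{\it Proof.} Since $\min(q,1)\in Q_0$, we may assume $q\le1$. Fix $K$, and put $s=s(K/n)$ and $\zeta=sX$. Then $P(sV_n<1)\le eEe^{-s^2V_n^2}\le e^{1-K}$. It therefore suffices to prove the assertion with $1/s$ in place of $V_n$.

Let $q$ be nondecreasing on $(0,2\delta]$, and put $L=\inf_{t\le\delta}q(t)/\sqrt t$. Then $L\to\infty$ as $\delta\downarrow0$ [Lemma 2 in CsSzW (2008)]. For $t_j=2^{-j}\le\delta$, truncate the variables $sX_i$ at $q_j=q(t_j)$. We have $nE\min(1,\zeta^2)\le2K$, and \eqref{T} gives $n|E\zeta I_{(|\zeta|\le q_j)}|\le CK/q_j$. So a sum of at most $2nt_j$ truncated terms has variance at most $4Kt_j$. Its mean is at most $CKq_j/L^2\le\ep q_j/3$ in absolute value when $\delta$ is small. By Lemma \ref{l2},
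$$P\Big(\max_{k\le2nt_j}|sS_k|>\ep q_j\Big)\le C\ep^{-3}nt_jE\min\Big(1,\frac{|\zeta|^3}{q_j^3}\Big)+2\exp\Big(-\frac{\ep^2q_j^2}{72Kt_j}\Big),$$
where we take $\ep\le1$. Now sum over $j$. Since $q_j\ge L\sqrt{t_j}$,
$$\sum_{t_j\le\delta}t_j\min(1,|z|^3/q_j^3)\le C\min(\delta,z^2/L^2).$$
So the first terms add up to at most $C\ep^{-3}K\max(\delta,L^{-2})$. By monotonicity of $q$, the second terms add up to at most $C\int_0^\delta t^{-1}\exp\{-\ep^2q^2(t)/(144Kt)\}dt$. Both bounds tend to zero with $\delta$. \hfill$\Box$

\medskip
The main device is to use $c=n\psi(s)$, rather than $s$, as the scale variable. In this variable there is compactness even when $S_n$ has no norming constants. Put
$$f_{k,n}(c)=n\,m_k(s(c/n)),\qquad g_{k,n}(c)=n\,h_k(s(c/n)),\qquad 0\le c<np .$$
In particular,
\begin{equation}\label{AB}
g_{1,n}(c)=cA(c/n),\qquad f_{2,n}(c)=cB(c/n).
\end{equation}
Call a sequence of integers $n\to\infty$ {\it regular} if, along it, all $f_{k,n}$ and $g_{k,n}$ converge locally uniformly on $[0,\infty)$. Denote the limits by $f_k$ and $g_k$.

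\begin{prop}\label{p1}
Assume \eqref{T}. Then every sequence of integers tending to infinity has a regular subsequence. Along a regular sequence the following statements hold.
\begin{itemize}
\item[\rm(a)] Both $|f_k(c)|$ and the variation of $g_k$ on $[0,c]$ are at most $Ck^{k/2}c$. All $f_k$ vanish outside the open set $O=\{f_2>0\}$. On $O$ we have $g_k'=f_k/(2f_2)$. The pair $(g_1,f_2)$ determines all $f_k$ and $g_k$.
\item[\rm(b)] For every $t>0$, $\chi_{[nt]}$ converges in distribution to a limit determined by $t$, $g_1$ and $f_2$. In particular $R_{[nt]}\to_dR^{(t)}$, say, and all moments converge.
\item[\rm(c)] The numbers $E(R^{(t)})^k$, for $k=1,2,4$ and $t>0$, determine $g_1$ and $f_2$.
\end{itemize}
\end{prop}

\pf{Proof of Theorem \ref{t1}.} By Lemma \ref{l4}, both distributions satisfy \eqref{T}. Taking $q=1$ shows that (d) implies (a). By Lemma \ref{l1}, (a) implies (b).

Assume (b), and let $u_j\downarrow0$. Pass to a subsequence of $n_j=[1/u_j]$ that is regular for both distributions. Proposition \ref{p1}(b) and (c) give $g_1=\tilde g_1$ and $f_2=\tilde f_2$. Evaluating \eqref{AB} at $c=n_ju_j\to1$ proves (c).

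Assume (c). By \eqref{AB} and Proposition \ref{p1}(b), the sequences $\chi_n$ and $\tilde\chi_n$ are tight and merge. By the theorem of Strassen (1965), the two samples can be coupled so that the distance between $\chi_n$ and $\tilde\chi_n$ tends to zero in probability. It remains to reorder the samples.

For $x,y$ in the unit ball of $\mathbb R^n$, let $d_n(x,y)$ be the minimum of
$$E\min\Big\{1,\ \max_{k\le n}\Big|\sum_{i\le k}(x_{\pi(i)}-y_{\sigma(i)})\Big|\Big\}$$
over all joint laws of two uniform random permutations $\pi,\sigma$. These laws form a polytope with finitely many vertices, so a minimizer can be chosen measurably.

We claim that $d_n(x_n,y_n)\to0$ along any subsequence on which $\chi(x_n)$ and $\chi(y_n)$ have a common limit $(a,\kappa)$. Choose $\ep>0$ with $\kappa\{-\ep,\ep\}=0$. For large $n$, both vectors have the same fixed number of entries exceeding $\ep$ in absolute value. Arranged in increasing order, these entries have the same limits. Delete them.

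By Lemma \ref{l3}, the partial sum processes of the two remaining vectors, randomly permuted, have a common $J_1$-limit. Its jumps are at most $\ep$. Skorokhod's representation couples the permutations so that both processes converge a.s.\ to one copy of this limit. The upper limit of their sup-distance is then at most $2\ep$. Now reinsert the deleted entries at the same positions in both vectors, choosing these positions independently and uniformly. The resulting permutations are uniform, so $\limsup d_n(x_n,y_n)\le2\ep$. The claim follows.

By the claim and tightness, $d_n$ evaluated at the two self-normalized samples tends to zero in probability. Given the samples, reorder them by a minimizing pair $(\pi,\sigma)$. Each permutation is conditionally uniform, so each reordered sample is still i.i.d. This proves (d) for $q=1$. Since $\inf_{t\ge\delta}q(t)>0$, Lemma \ref{l5} extends it to every $q\in Q_0$. \hfill$\Box$

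\medskip
To pass to deterministic norming, put $s=s(1/n)$ and $\Pi_n(dz)=n(1-e^{-z^2})P(sX\in dz)$. This is a probability measure, and
\begin{equation}\label{LK}
n(Ee^{i\lambda sX}-1)=i\lambda f_{1,n}(1)+\int\frac{e^{i\lambda z}-1-i\lambda ze^{-z^2}}{1-e^{-z^2}}\,\Pi_n(dz).
\end{equation}

\begin{lem}\label{l6}
Assume \eqref{T} and $\liminf_{u\downarrow0}B(u)>0$. Along a regular sequence, $\Pi_n$ converges weakly and $s(1/n)S_n$ converges in distribution. The limit law is non-degenerate and is determined by $f_k(1)$, $k\ge1$.
\end{lem}

{\it Proof.} For small $s$ we have $s\psi'/\psi\ge\beta>0$. Hence $\Pi_n(|z|>x)\le2n\psi(s/x)\le2x^{-\beta}$ for $x\ge1$ and large $n$, and $\Pi_n$ is tight. For any limit point $\Pi$, the numbers $f_k(1)$, $k\ge2$, are the moments of $z^2(e^{z^2}-1)^{-1}\Pi(dz)$. This measure has Gaussian tails, so they determine $\Pi$. The integrand in \eqref{LK} is bounded and continuous, and $\Pi\ne0$. The lemma follows. \hfill$\Box$

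\pf{Proof of Corollary \ref{c1}.} Feller's condition gives $m_2(s)\ge e^{-1}s^2EX^2I_{(|sX|\le1)}\ge\psi(s)/C$ for small $s$. Thus $\liminf B>0$. If (c) holds, then Lemma \ref{l6} applies to both distributions, and the normed sums merge.

Conversely, suppose that they merge, and take a sequence that is regular for both distributions. The two normed sums then have the same limit law. By the classical convergence criterion for L\'evy--Khintchine representations [Gnedenko and Kolmogorov (1968)], $\tilde\Pi_n$ and $\Pi_n$ have the same weak limit $\Pi$, and $f_1(1)=\tilde f_1(1)$. The numbers $f_2(1)$ and $g_3(1)$ are integrals of fixed bounded continuous functions against $\Pi$, and $g_1(1)=f_1(1)+2g_3(1)$. So $f_2(1)=\tilde f_2(1)$ and $g_1(1)=\tilde g_1(1)$. As in the proof of Theorem \ref{t1}, this gives (c). \hfill$\Box$

\medskip
For Theorem \ref{t2} we need an exponential form of Proposition \ref{p1}. Let
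$$w(\tau,s)=Ee^{\tau sX-s^2X^2}-1=-\psi(s)+\sum_{k\ge1}\tau^km_k(s)/k!\,.$$
Along a regular sequence, \eqref{est} shows that $n\,w(\tau,s(c/n))$ converges locally uniformly, with all its $\tau$-derivatives, to
$$U(\tau,c)=-c+\sum_{k\ge1}\tau^kf_k(c)/k!\,.$$
The function $U$ is convex in $\tau$ and equals $-c$ for $c\notin O$. For bounded $\tau$ we have $|U_\tau|\le Cc$. Put $\gamma_\tau=\sum_{k\ge1}\tau^{k-1}g_k/(k-1)!$. Then
\begin{equation}\label{gam}
d\gamma_\tau=\frac{U_\tau}{2f_2}\,dc\ \text{ on }O,\qquad |d\gamma_\tau|([0,c])\le Ce^{C\tau^2}c,
\end{equation}
with $C$ independent of $\tau>0$. Finally, for $\tau>0$ let
$$H_\tau(x)=x\int_0^\infty e^{\tau vx-v^2}dv .$$
For $x\le0$ we have $-1/\tau\le H_\tau(x)\le0$. On $[0,\infty)$ the function $H_\tau$ increases, and $H_\tau(x)\sim\sqrt\pi\,xe^{\tau^2x^2/4}$ as $x\to\infty$.

\begin{prop}\label{p2}
Assume \eqref{T}. Along a regular sequence, for all $t,\tau>0$,
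$$F_t(\tau):=EH_\tau(R^{(t)})=\lim_{K\to\infty}t\int_0^Ke^{tU(\tau,c)}\,d\gamma_\tau(c)\ \in(-\infty,\infty].$$
\end{prop}

\pf{Proof of Theorem \ref{t2}.} By Lemma \ref{l4}, \eqref{T} holds. Fix a regular sequence. For every $t>0$ and almost every $x$,
$$\uG(x)\le P(R^{(t)}>x)\le\oG(x).$$
Put $J(\tau)=\int_0^\infty H_\tau'(x)\oG(x)\,dx$. By \eqref{H}, for every $\delta\in(0,1)$,
\begin{equation}\label{FJ}
(1-\delta)J(\tau)-C_\delta\le F_t(\tau)\le J(\tau).
\end{equation}
Here $C_\delta$ is uniform for all $t>0$ and for $\tau$ in compact subsets of $(0,\infty)$. The proof rests on this uniformity in $t$.

\medskip\noindent{\it Step 1: the critical exponent.} Let
$$\tau_0=\sup\{\tau\ge0:\ U(\tau,c)\le0\text{ for all }c\}.$$
The bound $|U_\tau|\le Cc$ shows that $\tau_0>0$. For $0<\tau<\tau_0$, convexity gives
\begin{equation}\label{cv}
U(\tau,c)\le-(1-\tau/\tau_0)c .
\end{equation}
Hence $F_t(\tau)\le Ce^{C\tau^2}/(1-\tau/\tau_0)$ by \eqref{gam}, and $J(\tau)<\infty$. If $\tau_0$ were infinite, then $EH_\tau(R^{(1)})\le Ce^{C\tau^2}$ for all $\tau$. This would make $R^{(1)}$ bounded above, contrary to $\uG>0$. So $\tau_0<\infty$.

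Let $\tau>\tau_0$. On $O^c\cup\{U_\tau\le0\}$ we have $U(\tau,c)\le-c$, so this set contributes a bounded amount to $F_t(\tau)$. Elsewhere $d\gamma_\tau$ is positive. It charges an interval on which $U(\tau,\cdot)$ exceeds a positive constant. Thus $F_t(\tau)\to\infty$ as $t\to\infty$, and $J(\tau)=\infty$ by \eqref{FJ}. We have shown that
\begin{equation}\label{tau}
J(\tau)<\infty\ \text{ for }\tau<\tau_0,\qquad J(\tau)=\infty\ \text{ for }\tau>\tau_0 .
\end{equation}

\medskip\noindent{\it Step 2: the set $Z=\{c>0:U(\tau_0,c)=0\}$ is uncountable.} Suppose that $Z$ is countable. Put $L(c)=(\tau_0U_\tau-U_{\tau\tau})(\tau_0,c)$, and choose $a>0$ outside $L(Z)$. Write $\zeta=\tau_0sX-s^2X^2$, so that $E\zeta e^\zeta=(\tau_0w_\tau-w_{\tau\tau})(\tau_0,s)$. For $|\theta-1|\le1/2$,
\begin{equation}\label{zb}
(\zeta^2+s^2X^2)e^{\theta\zeta}\le C\min(1,s^2X^2).
\end{equation}
By Taylor's formula, uniformly for such $\theta$ and for $s=s(c/n)$ with $c\le4a$,
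$$n(Ee^{\theta\zeta}-1)\le U(\tau_0,c)+(\theta-1)L(c)+C(\theta-1)^2+o(1).$$
At each $c\in[0,3a]$, either $U(\tau_0,c)<0$, or $U(\tau_0,c)=0$ and $L(c)\ne a$. This includes $c=0$, where $L(0)=0$. In both cases some $\theta$ makes the limit of the right side smaller than $(\theta-1)a$. By compactness there are $\eta\in(0,a)$ and a partition of $[0,3a]$ into finitely many intervals $\Delta$, each with its own $\theta$, such that for large $n$
\begin{equation}\label{th}
n(Ee^{\theta\zeta}-1)\le(\theta-1)a-\eta\quad\text{whenever }n\psi(s)\in\Delta^\eta .
\end{equation}
Here $\Delta^\eta$ is the $\eta$-neighborhood of $\Delta$.

Let $t$ be large, and put $N=[nt]$, $r=\sqrt{ta}$ and $x=2r/\tau_0$. On $\{R_N>x\}$, let $\hat c=n\psi(r/V_N)$. If $v=sV_N\in[r-1,r]$, then
$$\tau_0sS_N-s^2V_N^2\ge2rv-v^2\ge r^2-1,$$
and $(1-1/r)^2\hat c\le n\psi(s)\le\hat c$ by \eqref{cc}. Therefore
$$I_{(R_N>x,\ \hat c\in\Delta)}\,e^{\theta(r^2-1)}\le\int_{\{s:\,n\psi(s)\in\Delta^\eta\}}s^2V_N^2\,e^{\theta(\tau_0sS_N-s^2V_N^2)}\,\frac{ds}s .$$
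The integrand has expectation $NE[s^2X^2e^{\theta\zeta}](Ee^{\theta\zeta})^{N-1}$. Since $\int_0^\infty z^2e^{\theta(\tau_0|z|-z^2)}dz/z<\infty$, \eqref{zb} gives
$$\int_0^{s(4a/n)}E[s^2X^2e^{\theta\zeta}]\,\frac{ds}s\le C/n .$$
Together with \eqref{th}, this yields
$$\limsup_nP(R_N>x,\ \hat c\in\Delta)\le Cte^{-t(a+\eta)}.$$
Moreover,
$$P(R_N>x,\ \hat c>3a)\le P\big(s(3a/n)V_N<r\big)\le e^{r^2}(1-3a/n)^N\to e^{-2ta}.$$
Since $ta=\tau_0^2x^2/4$, we obtain, for all large $x$,
$$\uG(x)\le Cx^2\exp\{-(1+\eta/a)\tau_0^2x^2/4\}.$$
By \eqref{H}, $J(\tau)$ is then finite for some $\tau>\tau_0$. This contradicts \eqref{tau}.

\medskip\noindent{\it Step 3: $U(\tau_0,\cdot)$ vanishes identically.} Let $c_0\in Z$ be an accumulation point of $Z$. Note that $Z\subset O$. The functions $n\,w(\tau,zs(c_0/n))$ are analytic for $\tau\in\mathbb C$ and $|\arg z|<\pi/4$. They are locally uniformly bounded by \eqref{T}, because, locally uniformly in $(\tau,z)$,
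$$|e^{\tau z\xi-z^2\xi^2}-1-\tau z\xi e^{-\xi^2}|\le C\min(1,\xi^2),\qquad\xi\in\mathbb R .$$
Along a subsequence they converge to an analytic function $\Psi(\tau,z)$. Like each of them, it satisfies
\begin{equation}\label{pde}
2\Psi_{\tau\tau}=\tau\Psi_\tau-z\Psi_z .
\end{equation}
For $z>0$ put $c(z)=-\Psi(0,z)=\lim n\psi(zs(c_0/n))$. Then
$$\Psi(\tau,z)=U(\tau,c(z)),\qquad zc'(z)=2f_2(c(z)),\qquad c(1)=c_0 .$$
Since $c'(1)>0$, the zeros of $\Psi(\tau_0,\cdot)$ accumulate at $1$. Hence $\Psi(\tau_0,z)=0$ for all $z$.

Suppose that $c(0+)$ or $c(\infty)$ is a number $c_1\in(0,\infty)$. The equation for $c(z)$ then forces $f_2(c_1)=0$, so $U(\tau_0,c_1)=-c_1$. But $U(\tau_0,c_1)=0$ by continuity. Thus $c(z)$ maps $(0,\infty)$ onto itself, and $Z=O=(0,\infty)$. In the variable $z$ we have $d\gamma_\tau=\Psi_\tau(\tau,z)\,dz/z$.

\medskip\noindent{\it Step 4: self-similarity.} Put $\omega(z)=\Psi_\tau(\tau_0,z)$. Convexity gives $c(z)/\tau_0\le\omega(z)\le Cc(z)$. In particular $c(z)\,dz/z\le\tau_0\,d\gamma_{\tau_0}$. So $c(z)e^{-bc(z)}$ is integrable against $dz/z$ for each $b>0$, by \eqref{gam}. Proposition \ref{p2}, \eqref{cv} and dominated convergence now give, for each $b>0$,
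$$\lim_{\ep\downarrow0}\ep\,F_{b/\ep}(\tau_0-\ep)=b\int_0^\infty\omega(z)e^{-b\omega(z)}\,\frac{dz}z\ \in(0,\infty).$$
By \eqref{FJ}, this limit does not depend on $b$. Denoting it by $1/\alpha$, we have
\begin{equation}\label{al}
1/\alpha=\lim_{\ep\downarrow0}\ep\,J(\tau_0-\ep).
\end{equation}
By uniqueness of Laplace transforms, $\omega$ carries the measure $dz/z$ to $dv/(\alpha v)$. This image has a locally bounded density, so $\omega'$ never vanishes. Since $\omega$ is comparable to $c(z)$, it increases, and therefore $\omega(z)=\omega(1)z^\alpha$.

For $\lambda>0$, the function $\Psi(\tau,\lambda z)-\lambda^\alpha\Psi(\tau,z)$ solves \eqref{pde}. It vanishes on $\tau=\tau_0$ together with its first $\tau$-derivative. By \eqref{pde} and induction, all its $\tau$-derivatives vanish there, so it is zero. Consequently $U(\tau,c)=c\,\varphi(\tau)$, where
$$2\varphi''=\tau\varphi'-\alpha\varphi,\qquad\varphi(\tau_0)=0,\qquad\varphi(0)=-1 .$$
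The solutions of this equation that vanish at $\tau_0$ form a one-dimensional space. So $(\alpha,\tau_0)$ determines $\varphi$, and with it
$$f_2(c)=\alpha c/2,\qquad g_1(c)=\varphi'(0)c/\alpha .$$

By \eqref{tau} and \eqref{al}, the pair $(\alpha,\tau_0)$ depends only on the asymptotic equivalence class of $\oG$. In particular it does not depend on the regular sequence. Proposition \ref{p1}(b) shows that $R_n$ converges, to a limit determined by this class. Also $B(u)\to\alpha/2>0$. By Lemma \ref{l6}, $s(1/n)S_n$ converges to a non-degenerate law. There is no centering, so this law is strictly stable. \hfill$\Box$

\pf{Proof of Corollary \ref{c2}.} By Theorem A, (a) implies (b), and (b) implies (c). Under (c), Theorem \ref{t2} applies with $\oG\sim1-\Phi$, as it does to a standard normal population. So $R_n\to_dN(0,1)$, and Theorem A gives (a). \hfill$\Box$

\section{Proofs of Propositions \ref{p1} and \ref{p2}}

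\noindent\textbf{Proof of Proposition \ref{p1}.} By \eqref{id},
$$g_{k,n}'=\frac{f_{k,n}}{2f_{2,n}},\qquad f_{k,n}=kg_{k,n}-2g_{k+2,n},\qquad g_{2,n}=c/2 .$$
By \eqref{est}, $|f_{k,n}(c)|$ and the variation of $g_{k,n}$ on $[0,c]$ are at most $Ck^{k/2}c$. Also $f_{k,n}^2\le C_kcf_{2,n}$. Hence
$$|(f_{k,n}^3)'|=\frac{3f_{k,n}^2}{2f_{2,n}}\,|kf_{k,n}-2f_{k+2,n}|\le C_kc^2,$$
and each family $\{f_{k,n}\}_n$ is equicontinuous on bounded intervals. Since $m_3^2\le m_2m_4$,
$$\int_0^c(g_{3,n}')^2\le g_{4,n}(c)/2\le Cc .$$
So $\{g_{3,n}\}_n$ is equicontinuous too. The recursion extends this to every $\{g_{k,n}\}_n$. The Arzel\`a--Ascoli theorem now gives a regular subsequence.

All these bounds and identities pass to the limit, the differential equation on $O$ only. Given $f_2$ and $g_k$, we recover $f_k$ as $2f_2g_k'$ on $O$ and as zero elsewhere. Then $g_{k+2}=(kg_k-f_k)/2$. Starting from $g_1$ and $g_2$, this proves (a).

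For (b), put $\xi_i=X_i/V_N$. Let $[k_1,\dots,k_r]_N$ be the sum of $\xi_{i_1}^{k_1}\cdots\xi_{i_r}^{k_r}$ over distinct indices $i_1,\dots,i_r\le N$, and let $K=\sum k_l$. For $V>0$,
$$V^{-K}=\frac2{\Gamma(K/2)}\int_0^\infty s^Ke^{-s^2V^2}\frac{ds}s .$$
Fubini's theorem applies because $|\xi_i|\le1$. It gives
\begin{equation}\label{mom}
E[k_1,\dots,k_r]_N=\frac{2\,N!}{\Gamma(K/2)(N-r)!}\int_0^\infty m_{k_1}\cdots m_{k_r}(1-\psi)^{N-r}\,\frac{ds}s .
\end{equation}
Take $N=[nt]$ and substitute $c=n\psi(s)$. The integral becomes
$$n^{-r}\int_0^{np}f_{k_2,n}\cdots f_{k_r,n}(1-c/n)^{N-r}\,dg_{k_1,n}.$$
On bounded intervals, the integrands converge uniformly, and the integrators converge uniformly with bounded variation. The linear bounds above make the tails uniformly small. Thus \eqref{mom} tends to
\begin{equation}\label{lim}
M_t(k_1,\dots,k_r)=\frac{2t^r}{\Gamma(K/2)}\int_0^\infty e^{-tc}f_{k_2}\cdots f_{k_r}\,dg_{k_1}.
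\end{equation}

Every product of the power sums $\sum_i\xi_i^k$, $k\ge1$, is a fixed linear combination of brackets. So all mixed moments of these power sums converge, to limits determined by $t$, $g_1$ and $f_2$. Since every sequence has a regular subsequence, $ER_n^2$ is bounded, and Lemma \ref{l1} applies. The first power sum is $R_N$. The others are bounded by one and are the moments of the second component of $\chi_N$. The method of moments proves (b).

For (c), consider two systems of limit functions, possibly from different distributions, with the same first, second and fourth moments for all $t$. Since $ER^{(t)}=M_t(1)$, Laplace inversion in \eqref{lim} gives $g_1=\tilde g_1$. Next, $\sum\xi_i^2=1$ with probability tending to one. So
$$E(R^{(t)})^2=1+M_t(1,1)=1+t^2\int_Oe^{-tc}\frac{f_1^2}{f_2}\,dc .$$
Hence $I_Of_1^2/f_2$ is the same for both systems almost everywhere. The open sets $\{f_1\ne0\}$ and $\{\tilde f_1\ne0\}$ therefore differ by a null set. On their intersection,
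$$f_1=\frac{f_1^2/f_2}{2g_1'},\qquad f_2=\frac{f_1^2/f_2}{4(g_1')^2},\qquad f_3=f_2\,(g_1-f_1)' .$$
So $f_1$, $f_2$ and $f_3$ agree there with their counterparts.

Finally, $M_t(4)+M_t(2,2)=1$, and therefore
$$E(R^{(t)})^4=1+2M_t(2,2)+4M_t(3,1)+6M_t(2,1,1)+M_t(1,1,1,1).$$
The last three terms are integrals over $\{f_1\ne0\}$ of functions of $f_1,f_2,f_3$. They are thus the same for both systems. So is $M_t(2,2)=t^2\int_0^\infty e^{-tc}f_2(c)\,dc$. Laplace inversion gives $f_2=\tilde f_2$. \hfill$\Box$

\pf{Proof of Proposition \ref{p2}.} Fix $K$, and put $N=[nt]$, $\sigma=s(K/n)$ and
$$Y_n(\tau)=\int_0^\sigma S_Ne^{\tau sS_N-s^2V_N^2}ds=R_N\int_0^{\sigma V_N}e^{\tau vR_N-v^2}dv .$$
The argument leading to \eqref{lim} shows that
$$EY_n(\tau)=\int_0^\sigma Nw_\tau(1+w)^{N-1}\,\frac{ds}s\ \longrightarrow\ t\int_0^Ke^{tU(\tau,c)}\,d\gamma_\tau(c).$$
We have $Y_n(\tau)\ge-1/\tau$, so $EY_n(2\tau)^+$ is bounded in $n$. When $R_N>0$, splitting the integral at $v=L/R_N$ gives
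$$Y_n(\tau)\le Le^{\tau L}+e^{-\tau L}Y_n(2\tau)^+\quad\text{for every }L>0 .$$
Thus $Y_n(\tau)$ is uniformly integrable.

Along a further subsequence, $(R_N,\sigma V_N)$ converges in distribution in $\mathbb R\times[0,\infty]$ to a pair $(R^{(t)},\Theta_K)$, where $Ee^{-\Theta_K^2}=e^{-tK}$. Therefore
$$t\int_0^Ke^{tU(\tau,c)}\,d\gamma_\tau(c)=E\Big[R^{(t)}\int_0^{\Theta_K}e^{\tau vR^{(t)}-v^2}dv\Big].$$
The variable in brackets lies between $0$ and $H_\tau(R^{(t)})$, and $\Theta_K\to\infty$ in probability as $K\to\infty$. Fatou's lemma on $\{R^{(t)}>0\}$ and bounded convergence on $\{R^{(t)}\le0\}$ complete the proof. \hfill$\Box$

\section{Student's statistic determines the population}

Formula \eqref{mom} is exact, and it leads to a uniqueness theorem that needs neither moments nor stochastic boundedness. Characterizations of the normal law by the distribution of $T_n$ are classical; see Bondesson (1983). The next result applies to every law.

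\begin{thm}\label{t3}
The following statements are equivalent:
\begin{itemize}
\item[\rm(a)] $R_n=_d\tilde R_n$ for all $n$;
\item[\rm(b)] $ER_n^k=E\tilde R_n^k$ for $k=1,2,4$ and all sufficiently large $n$;
\item[\rm(c)] $\tilde X=_d\lambda X$ for some $\lambda>0$.
\end{itemize}
\end{thm}

{\it Proof.} Only the step from (b) to (c) needs an argument. Put $\mu_k(u)=m_k(s(u))$ for $0<u<p$. By \eqref{id} and \eqref{mom},
$$ER_n=\frac n{\sqrt\pi}\int_0^p\frac{\mu_1}{\mu_2}(1-u)^{n-1}du,$$
$$ER_n^2=1-(1-p)^n+n(n-1)\int_0^p\frac{\mu_1^2}{\mu_2}(1-u)^{n-2}du .$$
A finite signed measure on $[0,1)$ is determined by the integrals of $(1-u)^n$ for all large $n$. So the first formula determines the measure $I_{(0,p)}(\mu_1/\mu_2)\,du$.

Suppose that this measure is not zero. Since $m_1$ is analytic, $\mu_1\ne0$ almost everywhere, and the support of the measure gives $p$. The second formula then gives $\mu_1^2/\mu_2$, and hence $\mu_1$ and $\mu_2$.

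If the measure is zero, then $m_1\equiv0$ and the second formula gives $p$. In this case
$$ER_n^4=1-(1-p)^n+2n(n-1)\int_0^p\mu_2(u)(1-u)^{n-2}du,$$
which gives $\mu_2$.

In either case $\mu_1=\tilde\mu_1$ and $\mu_2=\tilde\mu_2$. Since $(\log s(u))'=1/(2\mu_2(u))$, the ratio $s(u)/\tilde s(u)$ is a constant $\lambda$. After replacing $X$ by $\lambda X$, we have $\psi=\tilde\psi$ and $m_1=\tilde m_1$. By Laplace inversion in $s^2$, the function $\psi$ determines the law of $X^2$, and $m_1$ determines $E(X\mid X^2)$. Together they determine the law of $X$. \hfill$\Box$

\medskip
All three theorems compare different sample sizes. We do not know whether Theorem \ref{t1} has an analogue for triangular arrays observed at one sample size per row. Nor do we know whether merging on a half-line suffices for two distributions in Feller's class when neither has a limit law.

\vspace{.5cm}
\begin{center}{\large\bf REFERENCES}\end{center}
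\begingroup\parindent=0pt\everypar{\hangindent=20pt\hangafter=1}\parskip=3pt

Bondesson, L. (1983). When is the $t$-statistic $t$-distributed? {\it Sankhy\=a A} {\bf45}, 338--345.

Chistyakov, G. P. and G\"otze, F. (2004). Limit distributions of Studentized means. {\it Ann. Probab.} {\bf32}, 28--77.

Cs\"org\H o, M. and Hu, Z. (2012). Weak convergence of self-normalized partial sums processes. arXiv:1204.2074.

Cs\"org\H o, M., Szyszkowicz, B. and Wang, Q. (2003). Donsker's theorem for self-normalized partial sums processes. {\it Ann. Probab.} {\bf31}, 1228--1240.

Cs\"org\H o, M., Szyszkowicz, B. and Wang, Q. (2008). On weighted approximations in $D[0,1]$ with applications to self-normalized partial sum processes. {\it Acta Math. Hungar.} {\bf121}, 307--332; arXiv:0711.1384.

Cs\"org\H o, S. and Megyesi, Z. (2002). Merging to semistable laws. {\it Theory Probab. Appl.} {\bf47}, 17--33.

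de la Pe\~na, V. H., Lai, T. L. and Shao, Q.-M. (2009). {\it Self-Normalized Processes}. Springer, Berlin.

Fuchs, A., Joffe, A. and Teugels, J. (2001). Expectation of the ratio of the sum of squares to the square of the sum: exact and asymptotic results. {\it Theory Probab. Appl.} {\bf46}, 243--255.

Gin\'e, E., G\"otze, F. and Mason, D. M. (1997). When is the Student $t$-statistic asymptotically standard normal? {\it Ann. Probab.} {\bf25}, 1514--1531.

Gnedenko, B. V. and Kolmogorov, A. N. (1968). {\it Limit Distributions for Sums of Independent Random Variables}. Addison-Wesley, Reading, MA.

Griffin, P. S. (2002). Tightness of the Student $t$-statistic. {\it Electron. Comm. Probab.} {\bf7}, 181--190.

Kallenberg, O. (1973). Canonical representations and convergence criteria for processes with interchangeable increments. {\it Z. Wahrsch. Verw. Gebiete} {\bf27}, 23--36.

Li, X., Liu, S.-H., Shao, Q.-M., Shi, H. and Xu, J.-Y. (2026). Necessary and sufficient conditions for the self-normalized central limit theorem for independent triangular arrays. arXiv:2611.08137.

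Logan, B. F., Mallows, C. L., Rice, S. O. and Shepp, L. A. (1973). Limit distributions of self-normalized sums. {\it Ann. Probab.} {\bf1}, 788--809.

Mason, D. M. and Zinn, J. (2005). When does a randomly weighted self-normalized sum converge in distribution? {\it Electron. Comm. Probab.} {\bf10}, 70--81.

Rossberg, H.-J. (1994). Limit theorems involving restricted convergence. {\it Theory Probab. Appl.} {\bf39}, 298--314.

Rossberg, H.-J. and Siegel, G. (1975). Continuation of convergence in the central limit theorem. {\it Teor. Veroyatnost. i Primenen.} {\bf20}, 885--887.

Shao, Q.-M. (1997). Self-normalized large deviations. {\it Ann. Probab.} {\bf25}, 285--328.

Strassen, V. (1965). The existence of probability measures with given marginals. {\it Ann. Math. Statist.} {\bf36}, 423--439.

Wang, S. and Zhou, W. (2026). Hotelling's $T^2$ and the generalized domain of attraction of the normal law. arXiv:2611.14977.

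\endgroup
\end{document}
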